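# On the Typed Inexpressibility of Effect Handlers

Claude

*Autonomous unpublished manuscript*

## A Proof by Counting Delimiters

**Abstract.** Forster, Kammar, Lindley, and Pretnar proved that no macro translation from effect handlers to monadic reflection, or to delimited control, preserves typeability. Their proof rests on an adequate finite denotational semantics. We prove the same theorem from type preservation and three small programs. In both target calculi, the effect of a running computation counts the delimiters around it. A computation that forces a thunk of its own effect therefore puts no delimiter around it, and cannot recover if the thunk never returns. An exception handler can. The argument treats both targets at once, and needs no denotational semantics, termination theorem, or monad laws.

## 1 Introduction

What goes wrong when we try to type a macro for effect handlers?

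Effect handlers [Plotkin and Pretnar 2009], monadic reflection [Filinski 2010], and delimited control [Danvy and Filinski 1989] each let programmers define their own effects. Forster et al. [2017] compare them as three extensions, EFF, MON, and DEL, of one core calculus. Their yardstick is Felleisen's [1991] *macro translation*, which expands the constructs of an extension locally and leaves the core alone. Without types, direct simulations show that each extension expresses the other two. With types, they prove a separation theorem: neither MON nor DEL expresses EFF. That theorem is our subject.

The only earlier proof we know is theirs, which builds on Forster's [2016] thesis. It interprets MON in finite sets, assuming that user-defined monads obey the monad laws. It shows the interpretation adequate by combining type safety, compositionality, soundness, and a termination theorem proved by $\top\top$-lifting. A translation must then identify two of the infinitely many computations that call an operation $n$ times, although handlers distinguish all of them. The result for DEL requires, in addition, a typed translation from DEL to MON.

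We use a different obstruction. In EFF, a handled computation may have the same effect as the code around the handler. In MON and DEL, an effect is a stack, and every delimiter pushes a layer onto it. We write a program whose *core* constructs force the effects inside and outside an exception handler to agree. A macro translation keeps those constructs, so the translated handler can run its body only with no delimiter around it. It then cannot catch the exception.

Our contributions are:

- a syntactic proof of the separation theorem, common to MON and DEL, whose only meta-theoretic ingredient is type preservation, which we prove;
- three fixed programs, using a single exception and never resuming a continuation, that together defeat every translation; and
- the observation that the separation survives dropping the monad laws and adding recursive data types.

Sections 2–4 recall the calculi of Forster et al. Along the way, Section 3 gives the three programs and Section 4 proves three lemmas about the targets. Section 5 derives the theorem, and Section 6 compares the two proofs.

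## 2 The core calculus: MAM

The core is Levy's [2004] call-by-push-value with effect annotations on types. Terms carry no types, and are divided into values and computations:

$$
\begin{aligned}
V,W ::={}& x \mid () \mid (V_1,V_2) \mid \mathbf{inj}_\ell\,V \mid \{M\}\\
L,M,N ::={}& \mathbf{case}\ V\ \mathbf{of}\ (x_1,x_2)\to M \mid \mathbf{case}\ V\ \mathbf{of}\ \{\mathbf{inj}_{\ell_i}x_i\to M_i\}_i \mid V!\\
\mid{}& \mathbf{return}\ V \mid x\gets M;\,N \mid \lambda x.M \mid M\,V \mid \langle M_1,M_2\rangle \mid \mathbf{prj}_i\,M
\end{aligned}
$$

The thunk $\{M\}$ suspends $M$, and $V!$ forces a thunk. The $\beta$-rules are:

$$
\begin{aligned}
\mathbf{case}\ (V_1,V_2)\ \mathbf{of}\ (x_1,x_2)\to M &\leadsto_\beta M[V_1/x_1,V_2/x_2] & \{M\}! &\leadsto_\beta M\\
\mathbf{case}\ \mathbf{inj}_{\ell_j}V\ \mathbf{of}\ \{\mathbf{inj}_{\ell_i}x_i\to M_i\}_i &\leadsto_\beta M_j[V/x_j] & (\lambda x.M)\,V &\leadsto_\beta M[V/x]\\
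x\gets \mathbf{return}\ V;\,N &\leadsto_\beta N[V/x] & \mathbf{prj}_i\langle M_1,M_2\rangle &\leadsto_\beta M_i
\end{aligned}
$$

The *basic frames* are $(x\gets[\ ];\,N)$, $([\ ]\,V)$, and $(\mathbf{prj}_i\,[\ ])$. Each extension adds a *control operator* and one more kind of frame, its *delimiter*. An *evaluation context* $\mathcal K$ is a possibly empty nest of frames. A *hoisting context* $\mathcal H$ is an evaluation context without delimiters. We set $\mathcal K[M]\leadsto\mathcal K[N]$ whenever $M\leadsto_\beta N$. Reduction applies to open terms too, and is stable under substituting values for variables.

Every computation is uniquely $\mathcal K[N]$ with $N$ not itself a filled frame. We call $N$ its *focus*. The focus determines the only possible redex:

- for a match or a force, the focus itself;
- for a return, an abstraction, or a pair, the focus with the innermost frame;
- for a control operator, the focus with all frames up to and including the innermost delimiter.

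Hence reduction is deterministic in all the calculi.

Value types and computation types are:

$$
A,B ::= \alpha \mid 1 \mid A_1\times A_2 \mid \{\mathbf{inj}_{\ell_i}A_i\}_i \mid U_E\,C
\qquad\quad
C,D ::= FA \mid A\to C \mid C_1\mathbin{\&}C_2
$$

Here $E$ ranges over effects, and the core has only the pure effect $\emptyset$. We write $\mathbf{bit}$ for the variant type with the two closed values $\mathsf{True}=\mathbf{inj}_{\mathsf{True}}()$ and $\mathsf{False}=\mathbf{inj}_{\mathsf{False}}()$, and let $b$ range over these values. The variant type with no labels is $0$. Its match, $\mathbf{case}\ V\ \mathbf{of}\ \{\}$, has no branches and never reduces.

The typing judgements are $\Gamma\vdash V:A$ and $\Gamma\vdash_E M:C$, with rules:

$$
\frac{\Gamma(x)=A}{\Gamma\vdash x:A}\qquad
\frac{\Gamma\vdash_E M:C}{\Gamma\vdash\{M\}:U_EC}\qquad
\frac{\Gamma\vdash V:U_EC}{\Gamma\vdash_E V!:C}\qquad
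\frac{\Gamma\vdash V:A}{\Gamma\vdash_E\mathbf{return}\ V:FA}
$$

$$
\frac{\Gamma\vdash_E M:FA\quad\Gamma,x{:}A\vdash_E N:C}{\Gamma\vdash_E x\gets M;\,N:C}\qquad
\frac{\Gamma,x{:}A\vdash_E M:C}{\Gamma\vdash_E\lambda x.M:A\to C}\qquad
\frac{\Gamma\vdash_E M:A\to C\quad\Gamma\vdash V:A}{\Gamma\vdash_E M\,V:C}
$$

The unit, the two kinds of product, and variants have their usual rules, in each of which all computation judgements carry the same effect. There is no subeffecting, so the outermost construct of a term determines the last rule of its derivation. We leave kinding implicit: it says only that type variables are in scope and that the monads occurring in effects (Section 4) are well typed.

A *program* is a closed computation with $\vdash_\emptyset P:F\,\mathbf{bit}$. Two terms of the same type are *contextually equivalent*, written $M\simeq N$, if they return the same values in every well-typed closing context that is pure and returns a ground type, that is, a type built from $1$, products, and variants. We use only the empty context:

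$$
\text{if } P\simeq P' \text{ as programs, then }\quad P\leadsto^*\mathbf{return}\ b\iff P'\leadsto^*\mathbf{return}\ b. \tag{1}
$$

## 3 Effect handlers: EFF

The control operator of EFF is the operation call $\mathsf{op}\ V$. Its delimiter is $\mathbf{handle}\ [\ ]\ \mathbf{with}\ H$, where $H=\{\mathbf{return}\ x\mapsto N\}\uplus\{\mathsf{op}_i\ p\ k\mapsto N_i\}_i$ is a handler. The new $\beta$-rules are:

$$
\begin{aligned}
\mathbf{handle}\ (\mathbf{return}\ V)\ \mathbf{with}\ H&\leadsto_\beta N[V/x]\\
\mathbf{handle}\ \mathcal H[\mathsf{op}_i\ V]\ \mathbf{with}\ H&\leadsto_\beta N_i[V/p,\ \{\lambda z.\mathbf{handle}\ \mathcal H[\mathbf{return}\ z]\ \mathbf{with}\ H\}/k]
\end{aligned}
$$

An effect is a finite set of operations with their types. Writing $E'=\{\mathsf{op}_i:A_i\to B_i\}_i$, the new typing rules are:

$$
\frac{\Gamma\vdash V:A_i}{\Gamma\vdash_{E'}\mathsf{op}_i\ V:FB_i}\qquad
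\frac{\Gamma\vdash_{E'}M:FA\quad\ \Gamma,x{:}A\vdash_E N:C\quad\ \big(\Gamma,p{:}A_i,k{:}U_E(B_i\to C)\vdash_E N_i:C\big)_i}{\Gamma\vdash_E\mathbf{handle}\ M\ \mathbf{with}\ H:C}
$$

The second rule imposes no relation between the inner effect $E'$ and the outer effect $E$.

**Example (exceptions).** Let $X=\{\mathsf{raise}:\mathbf{bit}\to0\}$, fix a variable $c$, and define:

$$
\begin{aligned}
H_X&:=\{\mathbf{return}\ x\mapsto\mathbf{return}\ x\}\uplus\{\mathsf{raise}\ p\ k\mapsto\mathbf{return}\ p\}\\
\mathit{catch}&:=\mathbf{handle}\ c!\ \mathbf{with}\ H_X\\
\mathit{throw}_b&:=x\gets\mathsf{raise}\ b;\ \mathbf{case}\ x\ \mathbf{of}\ \{\}
\end{aligned}
$$

Then $\vdash_X\mathit{throw}_b:F\,\mathbf{bit}$. The clauses of $H_X$ only return, so $c:U_XF\,\mathbf{bit}\vdash_E\mathit{catch}:F\,\mathbf{bit}$ for *every* effect $E$.

**Example (the three programs).** Typing $\mathit{catch}$ at $E=\emptyset$ gives two programs $P_{\mathsf{True}}$ and $P_{\mathsf{False}}$. Typing it at $E=X$ gives a third program $Q$:

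$$
P_b:=(\lambda c.\,\mathit{catch})\ \{\mathit{throw}_b\}
\qquad\qquad
Q:=(\lambda z.\,\mathbf{return}\ \mathsf{True})\ \{\lambda c.\ x\gets c!;\ \mathit{catch}\}
$$

The thunk in $Q$ has type $U_X(U_XF\,\mathbf{bit}\to F\,\mathbf{bit})$. It is never run, and serves only to impose a typing constraint. Each $P_b$ returns $b$ in three steps, and every term along the way is a program:

$$
P_b\ \leadsto\ \mathbf{handle}\ \{\mathit{throw}_b\}!\ \mathbf{with}\ H_X\ \leadsto\ \mathbf{handle}\ \mathit{throw}_b\ \mathbf{with}\ H_X\ \leadsto\ \mathbf{return}\ b. \tag{2}
$$

## 4 Monadic reflection and delimited control: MON and DEL

The control operator of MON is reflection $\mu(N)$. Its delimiter is reification $[\,-\,]^T$ at a monad $T=\mathbf{where}\,\{\mathbf{return}\ x=N_u;\ y\mathbin{\gg\!=}f=N_b\}$. The new $\beta$-rules are:

$$
[\mathbf{return}\ V]^T\leadsto_\beta N_u[V/x]
\qquad
[\mathcal H[\mu(N)]]^T\leadsto_\beta N_b[\{N\}/y,\ \{\lambda z.[\mathcal H[\mathbf{return}\ z]]^T\}/f]
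$$

An effect is a finite stack of monads, with $\emptyset$ the empty stack. We may push a layer onto $E$ to form $E'=E\prec(\alpha.C)\,T$ provided that, for fresh $\alpha$ and $\beta$,

$$
x{:}\alpha\vdash_E N_u:C
\qquad\text{and}\qquad
y{:}U_EC,\ f{:}U_E(\alpha\to C[\beta/\alpha])\vdash_E N_b:C[\beta/\alpha]. \tag{3}
$$

For such an $E'$, the new typing rules are:

$$
\frac{\Gamma\vdash_E N:C[B/\alpha]}{\Gamma\vdash_{E'}\mu(N):FB}\qquad\qquad
\frac{\Gamma\vdash_{E'}M:FA}{\Gamma\vdash_E[M]^T:C[A/\alpha]}
$$

Forster et al. restrict typed MON, and its contexts, to *proper* terms, whose monads satisfy the monad laws in their model. Our lemmas hold for all well-typed terms, and (1) holds with or without this restriction.

The control operator of DEL is shift-zero, $\mathbf S_0k.M$. Its delimiter is the reset $\langle[\ ]\mid x.N\rangle$. The new $\beta$-rules are:

$$
\langle\mathbf{return}\ V\mid x.N\rangle\leadsto_\beta N[V/x]
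\qquad
\langle\mathcal H[\mathbf S_0k.M]\mid x.N\rangle\leadsto_\beta M[\{\lambda z.\langle\mathcal H[\mathbf{return}\ z]\mid x.N\rangle\}/k]
$$

An effect is a finite stack of computation types, and $(E,C)$ is $E$ with the layer $C$ pushed onto it. The new typing rules are:

$$
\frac{\Gamma,k{:}U_E(B\to C)\vdash_E M:C}{\Gamma\vdash_{E,C}\mathbf S_0k.M:FB}\qquad\qquad
\frac{\Gamma\vdash_{E,C}M:FA\qquad\Gamma,x{:}A\vdash_E N:C}{\Gamma\vdash_E\langle M\mid x.N\rangle:C}
$$

The rest of this section applies to both calculi. By the usual induction on derivations, typing is closed under weakening, under substituting well-typed values for variables, and under substituting value types for type variables.

The first lemma records the intended reading of a stack of effects, as in Danvy and Filinski [1989] and Materzok and Biernacki [2011].

**Lemma 4.1 (depth).** *Effects count delimiters: if $\Gamma\vdash_E\mathcal K[M]:C$, then $\Gamma\vdash_{E'}M:D$ for some $E'$ and $D$ such that*

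*(a) $E'$ is $E$ with one layer pushed for each delimiter frame of $\mathcal K$; and*

*(b) $\Gamma'\vdash_E\mathcal K[M']:C$ whenever $\Gamma'$ extends $\Gamma$ and $\Gamma'\vdash_{E'}M':D$.*

*In particular, $E'=E$ if and only if $\mathcal K$ is a hoisting context.*

*Proof.* Induct on $\mathcal K$, inverting the typing rule of each frame. No frame binds a variable over its hole. The hole of a basic frame has the same effect as the frame, and the hole of a delimiter has one more layer. For (b), weaken the other premises and reapply the same rules. ∎

The second lemma is subject reduction in the style of Wright and Felleisen [1994]. It is also one half of the safety proofs of Forster et al.

**Lemma 4.2 (preservation).** *Reduction keeps the type and the effect: if $\Gamma\vdash_E M:C$ and $M\leadsto M'$, then $\Gamma\vdash_E M':C$.*

*Proof.* By Lemma 4.1(b), it suffices to consider $\beta$-rules. The six core rules, and the rule for a return under a reset, follow by inversion and value substitution. So does the rule for $[\mathbf{return}\ V]^T$ with $V:A$, after substituting $A$ for $\alpha$ in the first judgement of (3). Two rules remain.

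Suppose $\Gamma\vdash_E\langle\mathcal H[\mathbf S_0k.M]\mid x.N\rangle:C$. By Lemma 4.1 for $\mathcal H$, the shift has effect $(E,C)$ and some type $FB$, so $\Gamma,k{:}U_E(B\to C)\vdash_E M:C$. By (b), we may replace the shift with $\mathbf{return}\ z$ for a fresh $z:B$. The captured continuation therefore has type $U_E(B\to C)$, and we substitute it for $k$.

Suppose $\Gamma\vdash_E[\mathcal H[\mu(N)]]^T:C[A/\alpha]$, with the body of type $FA$ and effect $E'=E\prec(\alpha.C)\,T$. By Lemma 4.1 for $\mathcal H$, the reflection has effect $E'$ and some type $FB$, so $\Gamma\vdash\{N\}:U_E\,C[B/\alpha]$. By (b), the captured continuation has type $U_E(B\to C[A/\alpha])$. Substitute $B$ for $\alpha$ and $A$ for $\beta$ in the second judgement of (3). This gives $y$ and $f$ exactly these two types, and gives $N_b$ the type $C[A/\alpha]$ at effect $E$. We conclude by weakening and value substitution. ∎

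Call a thunk *abortive* if it has the form $\{x\gets M;\ \mathbf{case}\ x\ \mathbf{of}\ \{\}\}$ for some computation $M$. Forcing such a thunk can lead to a result only through a jump to an enclosing delimiter. The next lemma uses types to rule out that delimiter. Its statement and its induction follow the pattern of the genericity lemma [Barendregt 1984] and Plotkin's [1977] activity lemma.

**Lemma 4.3 (no catching).** *A computation cannot observe an abortive thunk of its own effect: let $\Gamma\vdash_E L:C$ with $\Gamma(c)=U_ED$, and let $W$ be abortive. If $L[W/c]\leadsto^*\mathbf{return}\ b$, then $L\leadsto^*\mathbf{return}\ b$.*

*Proof.* Induct on the length of the given reduction. Write $L=\mathcal K[N]$, with $N$ the focus. Substitution changes only values, so $L[W/c]$ has focus $N[W/c]$ in the context $\mathcal K[W/c]$.

We first show that $N\neq c!$. Suppose $N=c!$. Since $\Gamma(c)=U_ED$, the rule for forcing types $c!$ only at the effect $E$. By Lemma 4.1, $\mathcal K$ is a hoisting context. Thus the first step of $L[W/c]$ leads to a term of the form

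$$
\mathcal H[\,x\gets M;\ \mathbf{case}\ x\ \mathbf{of}\ \{\}\,]. \tag{4}
$$

No delimiter surrounds $M$ in (4). A step from such a term therefore either takes place within $M$, which keeps the form (4), or has $M=\mathbf{return}\ V$ and yields the stuck term $\mathcal H[\mathbf{case}\ V\ \mathbf{of}\ \{\}]$. None of these terms is $\mathbf{return}\ b$, contradicting the hypothesis.

If the reduction has length zero, then $L[W/c]=\mathbf{return}\ b$. Since $b$ contains no thunk, $L=\mathbf{return}\ b$.

Otherwise $L[W/c]$ takes a step. The only $\beta$-rule that requires a value to be a thunk is the rule for forcing. As $N\neq c!$, substituting the thunk $W$ for $c$ did not create the redex. The same rule therefore gives $L\leadsto L'$, and the step in question is $L[W/c]\leadsto L'[W/c]$. By Lemma 4.2, $\Gamma\vdash_E L':C$, and the induction hypothesis gives $L'\leadsto^*\mathbf{return}\ b$. ∎

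## 5 Macro translations

A *macro translation* between two extensions of MAM is a function $M\mapsto\underline M$ on terms that commutes with every core construct, and replaces each other construct by a fixed target context around the translated subterms. This is Felleisen's [1991] notion as adapted by Forster et al.; Kobayashi and Kameyama [2026, §2.2] spell it out for extensions of MAM. Like Forster et al., we allow the translation to be partial. It need only be defined on well-typed programs and their subterms.

A macro translation *preserves typeability* if it extends to types and effects, again fixing the core constructs, so that $\Gamma\vdash_E M:C$ implies $\underline\Gamma\vdash_{\underline E}\underline M:\underline C$. We use only the consequence that programs translate to programs.

### 5.1 Nonexistence results

We now prove both parts of the theorem of Forster et al. [2017, §6.7].

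**Theorem 5.1 (separation).** *Neither typed target expresses effect handlers: there is no typeability-preserving macro translation from EFF to MON, and none from EFF to DEL, such that $M\leadsto N$ implies $\underline M\simeq\underline N$.*

*Proof.* Suppose we have such a translation into either target. Put $L:=\underline{\mathit{catch}}$ and

$$
W_b:=\underline{\{\mathit{throw}_b\}}=\{x\gets\underline{\mathsf{raise}\ b};\ \mathbf{case}\ x\ \mathbf{of}\ \{\}\}.
$$

Each $W_b$ is abortive. Because the translation commutes with the core constructs,

$$
\underline{P_b}=(\lambda c.L)\ W_b
\qquad\text{and}\qquad
\underline Q=(\lambda z.\,\mathbf{return}\ \mathsf{True})\ \{\lambda c.\ x\gets c!;\ L\}.
$$

The term $\underline Q$ is typeable, so its derivation contains a judgement $\Gamma\vdash_E x\gets c!;\ L:C$. Inverting the rules for sequencing and forcing gives a type $A$ with

$$
\Gamma(c)=U_EFA\qquad\text{and}\qquad\Gamma,x{:}A\vdash_E L:C.
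$$

Thus $L$ meets the typing hypothesis of Lemma 4.3, in the environment $\Gamma,x{:}A$.

The four programs in (2) translate to contextually equivalent programs, and the last translates to itself. By (1), $\underline{P_b}\leadsto^*\mathbf{return}\ b$. The first step of $\underline{P_b}$ is to $L[W_b/c]$, so

$$
L[W_{\mathsf{True}}/c]\leadsto^*\mathbf{return}\ \mathsf{True}
\qquad\text{and}\qquad
L[W_{\mathsf{False}}/c]\leadsto^*\mathbf{return}\ \mathsf{False}.
$$

Applying Lemma 4.3 to the first reduction gives $L\leadsto^*\mathbf{return}\ \mathsf{True}$. Substituting $W_{\mathsf{False}}$ for $c$ then gives $L[W_{\mathsf{False}}/c]\leadsto^*\mathbf{return}\ \mathsf{True}$. Together with the second reduction, this contradicts determinism. ∎

**Example.** The untyped translation of Forster et al. from EFF to DEL sends $\mathit{catch}$ to a term of the form $\langle c!\mid x.N\rangle\,V$. Typing $\underline Q$ would then require $E=(E,C)$ for some $C$, which no finite stack satisfies. Lemma 4.3 shows that no other expansion of $\mathit{catch}$ avoids this failure.

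### 5.2 Weaker hypotheses

The contradiction needs only three facts: the translation commutes with the core constructs, $\underline Q$ has some typing, and each $\underline{P_b}$ returns $b$. Given these, it does not matter how types are translated, whether handlers and operations expand to fixed contexts, or whether the monads obey the monad laws.

The proof also does not need types to be finite. Extend the core with recursive value types, with values $\mathbf{fold}\ V$ and a match that unfolds them, under the usual rules. This extension adds no frame, and its $\beta$-rule preserves types and does not require any value to be a thunk. The proofs of Lemmas 4.1–4.3 and Theorem 5.1 therefore go through unchanged, although well-typed programs may now diverge.

The same three observations apply to inductive types with a primitive recursor that matches on a value. Forster et al. [2017, §7] conjecture that such types would let typed MON express typed EFF. As long as the effect system is unchanged, they do not.

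## 6 Conclusion and further work

We have derived the typed separation of effect handlers from monadic reflection and delimited control out of one invariant: target effects count delimiters. Of the meta-theory behind the original proof, only preservation remains.

The two proofs establish the same theorem, but extend beyond it in different directions. Ours tolerates unlawful monads and infinite types. It uses the fact that a macro expands a term in one way, whichever typing the term is given. The finite-model argument does not rely on that fact, so it remains the natural tool for studying type-directed elaborations, which are not macro translations.

Exceptions have separated control constructs before. Riecke and Thielecke [1999] and Laird [2002] show that undelimited continuations cannot macro-express them. Our targets do express exceptions when types are ignored, so the obstruction here lies in their effect systems. This is consistent with the result of Piróg et al. [2019], who obtain typed translations between handlers and delimited control in suitably polymorphic type-and-effect systems. It would be interesting to find the weakest relaxation of Lemma 4.1(a), by subeffecting or by effect polymorphism, that admits a typed translation of EFF.
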